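\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\arr}[3]{#1\xrightarrow{\,#2\,}#3}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}
\title{Recovering a link from its self-indexed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Gra\~na and Turaev that a non-splittable
oriented link is determined by its self-indexed graph, up to passing to the reversed
mirror image. We use neither the completeness of the link quandle nor Waldhausen's
theorem. The graph determines the boundary of the universal covering of the link exterior,
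and one cutting lemma, applied in dimensions two and three, recovers the exterior from
this boundary. We also show that the flow on the graph removes the mirror ambiguity.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Outline}
A self-indexed graph is a finite oriented graph whose arrows are labeled by its own
vertices. Gra\~na and Turaev \cite{gt} attach such a graph to an oriented link diagram,
and define an isotopy relation on these graphs modeled on the Reidemeister moves. Write
$\overline L$ for the mirror image of an oriented link $L$ with all its components
reversed. The result which makes their theory an extension of knot theory is
\cite[Corollary 2.2.2]{gt}: \emph{if non-splittable oriented links $L_1,L_2$ have isotopic
self-indexed graphs, then $L_1$ is isotopic to $L_2$ or to $\overline L_2$.} We reprove it
here as Corollary~\ref{co:main}.

The argument of \cite{gt} is a reduction to the completeness of the link quandle, due to
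Joyce \cite{jo} and Matveev \cite{ma}; see \cite{fr} for links. Completeness is in turn
deduced from Waldhausen's theorem \cite{wa}, where most of the work lies. The proofs of
that theorem known to us \cite{wa,sc,he} use asphericity to construct a homotopy
equivalence. They deform it along a hierarchy, invoking Nielsen's theorem on the cutting
surfaces, and they have to keep track of exceptional cases involving $I$-bundles.

It is this chain of arguments that we shorten. We keep Waldhausen's idea of an induction
by cutting, but change the statement being proved: a manifold is determined by the
boundary of its universal covering, together with the action of the covering group. This
statement passes directly to the pieces of a cut manifold, and it makes sense in dimensions
$1$, $2$ and $3$. A single lemma therefore handles both the cutting surfaces and the
$3$-manifolds. No map between the link exteriors is constructed before the homeomorphism
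itself. Quandles, asphericity, the sphere theorem, Nielsen's theorem and the $I$-bundle
alternative are not needed, and the unknot is not a special case. The results of
$3$-dimensional topology that we quote are the general tools listed in \S\ref{ss:back}.

We shall see in Section~2 that the graph determines the meridians and, up to inversion,
the longitudes of the link. Section~3 contains the induction, and Section~4 puts the two
together. We also answer, for non-splittable links, the question of \cite[\S2.2]{gt}
whether the flow distinguishes $L$ from $\overline L$ when these links are not isotopic.

\subsection{Definitions}
The definitions in the next three subsections are those of \cite{gt}. A
\emph{self-indexed graph} $\G$ has finitely many vertices and arrows, and each arrow
carries a vertex as its \emph{label}. Loops and multiple arrows may occur. The symbol
$\arr bac$ denotes an arrow from $b$ to $c$ with label $a$. A \emph{flow} is an integral
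$1$-cycle of the underlying graph, and a \emph{comte} is a pair consisting of a
self-indexed graph and a flow on it.

\subsection{Moves}
There are four moves. The vertices named in a move need not be distinct.
\begin{itemize}
\item[R0] Remove a univalent vertex which labels no arrow, and the arrow attached to it.
\item[R1] Collapse to a point an arrow (possibly a loop) whose label is one of its ends.
\item[R2] Fold together two arrows having a common label and either a common source or a
	common target. Their flows add up.
\item[R3] Given five distinct arrows
	$$\arr bat,\qquad \arr cbr,\quad \arr ras,\qquad \arr cau,\quad \arr uts,$$
	the last four of which form a square, remove one side of the square. Its flow is
	rerouted along the other three sides.
\end{itemize}
\emph{Isotopy} of comtes is the equivalence relation generated by isomorphisms and these
moves. Isotopy of self-indexed graphs is defined in the same way without flows.

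\subsection{Comte of a link diagram}
The vertices are the arcs of the diagram. A crossing with overpassing arc $a$ contributes
an arrow $\arr bac$, where $b$ and $c$ are the underpassing arcs to the right and to the
left of $a$. The flow on this arrow is the sign of the crossing. Each component $K$ of the
link thus yields a component of the graph. It is a point if $K$ has no underpass.
Otherwise it is a circle, and the flow runs once around it in the direction of $K$.

\subsection{Background on 3-manifolds}\label{ss:back}
We work in the PL category and view links in $S^3$. A link is \emph{non-splittable} if no
embedded $2$-sphere in its complement has components of the link on both sides. A
$3$-manifold is \emph{irreducible} if every embedded $2$-sphere in it bounds a ball. In
particular, a connected irreducible manifold with a boundary sphere is a ball.

By a \emph{hypersurface} in a compact manifold $M$ we mean a compact, two-sided, properly
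embedded submanifold $G$ of codimension one, possibly disconnected. We write $M|G$ for $M$
cut along $G$. A submanifold of $M$ is \emph{injective} if the fundamental group of each
of its components injects into that of $M$.

Besides the Wirtinger presentation, and the fact that an orientation-preserving
homeomorphism of $S^3$ is isotopic to the identity, we use three classical results.
\begin{itemize}
\item \emph{Alexander's theorem} \cite[Theorem 1.1]{ha}. A $2$-sphere in $S^3$ bounds a
	ball on each side. Hence the exterior of a non-splittable link is irreducible.
\item \emph{The loop theorem} \cite[Theorem 4.2]{he}, \cite[Corollary 3.3]{ha}. Let $G$ be
	a hypersurface or a boundary component of a compact $3$-manifold $M$. If $G$ is not
	injective, there is a \emph{compressing disk}: an embedded disk $D$ with
	$\Int D\subset\Int M$ such that $D\cap G=\partial D$ and $\partial D$ is not
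	null-homotopic in $G$.
\item \emph{Kneser--Haken finiteness} \cite[Theorem III.20]{ja}. In the interior of a
	compact orientable irreducible $3$-manifold, take infinitely many disjoint closed
	connected injective two-sided surfaces, none of them a sphere. Then two of them
	cobound a product $S\times[0,1]$.
\end{itemize}

We record two elementary observations. First, if $M$ is irreducible and every component of
$G$ has non-empty boundary, then $M|G$ is irreducible. Indeed, a ball in $\Int M$ whose
boundary misses $G$ cannot contain a component of $G$, so it misses $G$.

Second, set $\kappa(G)=\sum_j(2-\chi(G_j))^2$, the sum being over the components of $G$.
Compressing an orientable surface along a compressing disk lowers $\kappa$, since it either
lowers one of the numbers $2-\chi(G_j)\ge 0$ by $2$ or splits it into two positive summands.

\section{Longitudes of self-indexed graphs}
In this section we read the longitudes of a link from its graph. A similar construction
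for welded graphs appears in \cite{amy}. Paths are composed from right to left.

\subsection{The weight of a path}
The \emph{group} $\pi(\G)$ of a self-indexed graph $\G$ is generated by the vertices, with
a relation $c=aba^{-1}$ for each arrow $\arr bac$. Give this arrow the \emph{weight}
$$ab^{-1}=c^{-1}a\in\pi(\G),$$
and extend weights multiplicatively to paths, an arrow traversed backwards contributing the
inverse of its weight. The weights of the closed paths at a vertex $v$ form a subgroup
$\Lambda_v$ of $\pi(\G)$. The weight of a path from $v$ to $v'$ conjugates the pair
$(v,\Lambda_v)$ to $(v',\Lambda_{v'})$. So, up to conjugation, this pair depends only on
the component of $v$.

A flow restricts to a class in the first homology group of the component of $v$. Taking
weights, we get an element $I_v$ of the abelianization of $\Lambda_v$.

\begin{lemma}\label{lm:moves}
An isotopy of self-indexed graphs induces an isomorphism of their groups and a bijection of
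their components, under which the pairs $(v,\Lambda_v)$ correspond up to conjugation. For
an isotopy of comtes, the same holds for the triples $(v,\Lambda_v,I_v)$.
\end{lemma}
\begin{proof}
Each move comes with a map $q$ between the two graphs. For R0 it is the inclusion, for R1
the collapse, and for R2 the fold. For R3 it is the retraction sending the removed side
along the other three. In every case $q$ is bijective on components, is onto on the
fundamental group of each component, and carries the flow to the flow. It is thus enough to
check that $q$ identifies the groups $\pi(\G)$ and preserves weights.

The move R0 removes a generator and a relation expressing it through the others. In R1 the
relation says that the two ends of the arrow are equal, and the weight of the arrow is $1$.
In R2, given one of the two relations, the other says that the vertices being identified
are equal; the two arrows have the same weight.

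In R3 the first arrow gives $ab=ta$. Hence the labels, read around the square with the
appropriate exponents, have product $1$, and the relations of any three sides imply that of
the fourth. The two paths from $c$ to $s$ have weights
$$(ar^{-1})(bc^{-1})=abc^{-2}\qquad\text{and}\qquad (tu^{-1})(ac^{-1})=tac^{-2},$$
which are equal.
\end{proof}

\subsection{The case of a link}\label{ss:link}
Let $\G$ be the comte of a diagram of a link with exterior $M$. The Wirtinger presentation
\cite[Chapter 3]{bz} identifies $\pi(\G)$ with $\pi_1(M)$ in the following way. Let $v$ be
an arc of a component $K$. Suppose that, starting from $v$, the component passes under the
arcs $a_1,\dots,a_k$, at crossings with signs $\varepsilon_1,\dots,\varepsilon_k$. Then the
boundary torus of $M$ around $K$ contains a positive meridian $m$ and a curve $l$, parallel
to $K$ and oriented like it, which, suitably based, represent
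$$v\qquad\text{and}\qquad
\lambda_v=a_k^{\varepsilon_k}\cdots a_1^{\varepsilon_1}\,
v^{-(\varepsilon_1+\dots+\varepsilon_k)}.$$

\begin{lemma}\label{lm:long}
The group $\Lambda_v$ is generated by $I_v=\lambda_v$. It is trivial or infinite cyclic.
\end{lemma}
\begin{proof}
The $j$-th step along $K$ starts at an arc $x$, has weight
$a_j^{\varepsilon_j}x^{-\varepsilon_j}$, and ends at the arc
$a_j^{\varepsilon_j}xa_j^{-\varepsilon_j}$. By induction, the whole circuit has weight
$\lambda_v$. This proves the first claim.

Suppose that $\lambda_v$ has finite order. Then the torus is not injective. By the loop
theorem, $v^i\lambda_v^j=1$ for some coprime integers $i,j$. The homomorphism
$\pi(\G)\to\ZZ$ sending all vertices to $1$ shows that $i=0$. Hence $j=\pm1$ and
$\lambda_v=1$.
\end{proof}

\section{Rigidity of manifolds with boundary}
In this section we recover a manifold from the boundary of its universal covering. All
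manifolds have dimension at most $3$.

\subsection{Rigid manifolds}
For a group $\pi$, a \emph{$\pi$-manifold} is the total space $X$ of a regular covering
with group $\pi$ over a compact orientable manifold $X/\pi$. Neither $X$ nor $X/\pi$ has to
be connected. We call $X$ \emph{admissible} if each of its components is simply connected
and has non-empty boundary and, in dimension $3$, if moreover $X/\pi$ is irreducible.

\begin{defin}
Let $N$ be a compact connected orientable manifold with non-empty boundary. Let $Y$ be its
universal covering and $\pi$ the covering group. We call $N$ \emph{rigid} if, for every
admissible $\pi$-manifold $X$ of the same dimension, every equivariant homeomorphism
$\partial X\to\partial Y$ extends to an equivariant homeomorphism $X\to Y$.
\end{defin}

Balls of dimension $1$, $2$ and $3$ are rigid. Indeed, $\pi$ is then trivial, so $X$ is a
compact manifold bounded by a sphere and without closed components. It is an arc, or a
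simply connected surface, or a connected irreducible $3$-manifold. In each case it is a
ball, and the homeomorphism extends by coning.

\subsection{Colorings by a tree}\label{ss:col}
Let $X$ be a $\pi$-manifold and $G$ a hypersurface in $X/\pi$. The components of the
preimage of $G$ in $X$ are called \emph{walls}, and the components of $X$ cut along the
walls are called \emph{chambers}.

If $X$ has simply connected components and $G$ is injective, then the walls are simply
connected. By the van Kampen theorem, the fundamental group of a component of $X$ is then
the free product of the groups of its chambers and the group of the graph dual to its
walls. Therefore \emph{the chambers are simply connected and this dual graph is a tree}.

Now let $\pi$ act on a tree $T$ without inverting edges. A \emph{coloring} of $X$ consists
of a hypersurface $G\subset X/\pi$ and an equivariant assignment of a vertex of $T$ to each
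chamber, such that the two sides of each wall receive adjacent vertices. The wall is then
colored by the edge joining these vertices. The next lemma is Stallings' construction of
surfaces from actions on trees \cite{st}; see also \cite{sh}.

\begin{lemma}\label{lm:col}
An admissible $\pi$-manifold $X$ of dimension $2$ or $3$ has a coloring for which $G$ is
injective and no component of $G$ is a $2$-sphere. It can be chosen to extend any given
coloring of $\partial X$.
\end{lemma}
\begin{proof}
A coloring of $\partial X$ defines an equivariant map $\partial X\to T$, which sends a
bicollar of each wall across its edge and everything else to vertices. As $T$ is
contractible and $\pi$ acts freely on $X$, we can construct an equivariant map $X\to T$ one
orbit of simplices at a time, starting from the map on $\partial X$ if one is given. Make
it transverse to the midpoints of the edges by a small equivariant homotopy, keeping the
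given boundary values. The preimage of the midpoints, with each other point colored by the
vertex nearest to its image, is a coloring of $X$.

Among the colorings with the same restriction to $\partial X$, choose one minimizing first
$\kappa(G)$ and then the number of components of $G$. Put $M=X/\pi$.

No component of $G$ bounds a ball $B$ of dimension $\dim M$ in $\Int M$. Otherwise we could
erase $G\cap B$ and give each lift of $B$ the color found just outside it. In dimension $3$
this excludes spheres, since $M$ is irreducible. In dimension $2$ it makes $G$ injective:
the components of $M$ have free fundamental groups, so a non-injective circle is
null-homotopic and bounds a disk.

Suppose finally that $\dim M=3$ and $G$ is not injective. Thicken a compressing disk to
$D\times[0,1]$, meeting $G$ in the annulus $\partial D\times[0,1]$. Give each lift of
$D\times[0,1]$ the color found on the other side of the lifted annulus. This is a coloring
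whose hypersurface is $G$ compressed along $D$. It has smaller $\kappa$, a contradiction.
\end{proof}

\subsection{Cutting}
\begin{lemma}\label{lm:cut}
Let $N$ be a compact connected orientable manifold of dimension $2$ or $3$ with non-empty
boundary. Let $F\subset N$ be an injective hypersurface without closed components. If all
components of $F$ and of $N|F$ are rigid, then $N$ is rigid.
\end{lemma}
\begin{proof}
Let $Y$, $\pi$, $X$ be as in the definition of rigidity, and identify $\partial X$ with
$\partial Y$ by the given homeomorphism. Let $T$ be the tree dual to the walls of $Y$ over
$F$. Since $F$ is two-sided, $\pi$ acts on $T$ without inversions. An edge $e$ of $T$
corresponds to a wall $Y_e$, and a vertex $v$ to a chamber $Y_v$. By \S\ref{ss:col}, these
are the universal coverings of components of $F$ and of $N|F$, the covering groups being
the stabilizers $\pi_e$ and $\pi_v$.

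Thus $Y$ is colored by $T$. Restrict this coloring to $\partial Y=\partial X$, and extend
it to $X$ by Lemma~\ref{lm:col}, with hypersurface $G\subset M=X/\pi$. Let $X_e$ be the
union of the walls colored $e$, and $X_v$ the union of the chambers colored $v$. Their
components are simply connected. The quotient $X_e/\pi_e$ is a union of components of $G$,
and $X_v/\pi_v$ is a union of components of $M|G$.

No component of $G$ is closed. Indeed, its fundamental group is the stabilizer of a wall,
so it is a subgroup of some $\pi_e$. As $F$ has no closed components, $\pi_e$ is trivial if
$\dim N=2$ and free if $\dim N=3$. This rules out circles, and closed surfaces other than
spheres. Spheres are excluded by Lemma~\ref{lm:col}.

It follows that $X_e$ is an admissible $\pi_e$-manifold. Likewise $X_v$ is an admissible
$\pi_v$-manifold, since in dimension $3$ the manifold $M|G$ is irreducible by
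\S\ref{ss:back}.

We have $\partial X_e=\partial Y_e$. By rigidity of the components of $F$, the identity of
this boundary extends to a $\pi_e$-equivariant homeomorphism $h_e:X_e\to Y_e$. Choose $h_e$
for one edge in each orbit, and put $h_{ge}=gh_eg^{-1}$ for $g\in\pi$. Next,
$$\partial X_v=(X_v\cap\partial X)\cup\bigcup_{e\ni v}X_e,$$
and similarly for $Y_v$. So the identity of $X_v\cap\partial X=Y_v\cap\partial Y$ and the
maps $h_e$ form a $\pi_v$-equivariant homeomorphism $\partial X_v\to\partial Y_v$. By
rigidity of the components of $N|F$, it extends to a $\pi_v$-equivariant homeomorphism
$h_v:X_v\to Y_v$. Again choose $h_v$ for one vertex in each orbit, and put
$h_{gv}=gh_vg^{-1}$. The maps $h_v$ agree along the walls and together give the required
homeomorphism $X\to Y$.
\end{proof}

A compact connected orientable surface with non-empty boundary can be cut into a disk along
disjoint arcs. Hence all such surfaces are rigid, and in dimension $3$ the hypothesis of
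Lemma~\ref{lm:cut} on the rigidity of $F$ is automatic.

\subsection{Submanifolds of the 3-sphere}
By a \emph{domain} we mean a compact connected irreducible $3$-manifold in $S^3$ with
non-empty boundary.

\begin{propo}\label{pr:rigid}
Every domain is rigid.
\end{propo}
\begin{proof}
Let $N$ be a non-rigid domain and $F\subset N$ an injective hypersurface without closed
components. By Lemma~\ref{lm:cut}, some component of $N|F$ is not rigid. It is irreducible
by \S\ref{ss:back} and injective in $N$ by \S\ref{ss:col}. Shrinking it slightly, we view
it as a domain in $\Int N-F$. We refer to the passage from $N$ to this domain as a
\emph{cut}.

If $\partial N$ is not injective, a cut along a compressing disk lowers
$\kappa(\partial N)$. So finitely many cuts lead from any non-rigid domain to one with
injective boundary. The latter is not a ball, so it has no boundary sphere.

Assume that a non-rigid domain exists. We construct non-rigid domains $N_0,N_1,\dots$ with
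injective boundary, each lying in the interior of the preceding one and injective in it.
We have just obtained $N_0$. Given $N_i$, pick a component $S_i$ of $\partial N_i$. It
divides $S^3$ into two compact manifolds $A_i\supset N_i$ and $A_i'$. By Mayer--Vietoris,
the restriction maps give
$$H^1(A_i;\ZZ)\oplus H^1(A_i';\ZZ)\cong H^1(S_i;\ZZ)\neq0,$$
and the two summands have equal rank by Alexander duality. So some
$\alpha_i\in H^1(A_i;\ZZ)$ is non-zero on $S_i$.

Let $\pi_1(N_i)$ act through $\alpha_i$ by translations on the line $\RR$, viewed as a tree
with vertex set $\ZZ$. Apply Lemma~\ref{lm:col} to the universal covering of $N_i$. We get
an injective hypersurface in $N_i$, co-oriented by increasing color, whose intersection
number with any loop is the value of $\alpha_i$ on this loop. Its closed components
separate $S^3$ and contribute nothing to this number, so we discard them. Cut along what
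remains, and then along compressing disks as above. The result is $N_{i+1}$, and $\alpha_i$
vanishes on $N_{i+1}$.

The surfaces $S_1,S_2,\dots$ are disjoint, are injective in $N_0$, and are not spheres. By
Kneser--Haken finiteness, some $S_i$ and $S_j$ with $i<j$ cobound a product $P$. The
connected set $P-S_i$ contains $S_j\subset\Int A_i$, so $P\subset A_i$. Now $\alpha_i$
vanishes on $S_j\subset N_{i+1}$, hence on $P$, hence on $S_i$. This contradicts the choice
of $\alpha_i$.
\end{proof}

\begin{remar}
Proposition~\ref{pr:rigid} is a form of a special case of Waldhausen's theorem
\cite[Theorem 6.1]{wa}, and Lemma~\ref{lm:cut} takes the place of his inductive step.
The use of Kneser--Haken finiteness to stop a sequence of cuts is also classical; see
\cite[Chapter 13]{he} and \cite[Chapter IV]{ja}. Working inside $S^3$ lets us do this
without boundary-incompressible surfaces.
\end{remar}

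\section{Links with isotopic self-indexed graphs}
\subsection{Recovering the link}
\begin{corol}\label{co:main}
Let $L_1,L_2$ be non-splittable oriented links, given by diagrams. If the self-indexed
graphs of these diagrams are isotopic, then $L_1$ is isotopic to $L_2$ or to
$\overline L_2$. If their comtes are isotopic, then $L_1$ is isotopic to $L_2$.
\end{corol}
\begin{proof}
Let $M_1,M_2$ be the exteriors, which are domains, and let $Y_1,Y_2$ be their universal
coverings. Lemma~\ref{lm:moves} identifies the two link groups with a single group $\pi$
and matches the components of the links. Take arcs $v,v'$ on matching components, and let
$m,l$ and $m',l'$ be the curves of \S\ref{ss:link}. A generator of a trivial or infinite
cyclic group is unique up to inversion. So Lemmas~\ref{lm:moves} and~\ref{lm:long} show
that $(v,\lambda_v)$ is conjugate in $\pi$ to $(v',\lambda_{v'}^{\,\delta})$, with a sign
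$\delta=\pm1$ which may depend on the component.

Choose a homeomorphism $h$ between the tubular neighborhoods of $L_1$ and $L_2$, sending
$L_1$ to $L_2$, each $m$ to $m'$, and each $l$ to $(l')^{\delta}$. Over each boundary
torus, the covering $\partial Y_1\to\partial M_1$ and the pull-back by $h$ of
$\partial Y_2\to\partial M_2$ have conjugate monodromies. Hence $h|_{\partial M_1}$ lifts
to an equivariant homeomorphism $\partial Y_1\to\partial Y_2$. Since $Y_1$ is admissible
and $M_2$ is rigid by Proposition~\ref{pr:rigid}, this lift extends to an equivariant
homeomorphism $Y_1\to Y_2$. Passing to the quotients, we extend $h$ to a homeomorphism of
$S^3$.

This homeomorphism preserves the oriented meridians, and a meridian has linking number $+1$
with its component. So either $h$ preserves the orientations of $S^3$ and of all the
components, or it reverses them all. In the first case $L_1$ is isotopic to $L_2$. In the
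second case we compose $h$ with a reflection and find that $L_1$ is isotopic to
$\overline L_2$.

If the comtes are isotopic, then $I_v=\lambda_v$ corresponds to $I_{v'}=\lambda_{v'}$. We
can therefore take every $\delta$ equal to $+1$, which puts us in the first case.
\end{proof}

\begin{remar}
For knots, the assertion about comtes is close to Eisermann's result \cite{ei} that the
knot quandle, together with an orientation class in its second homology, determines the
oriented knot. The flow plays the role of that class.
\end{remar}

\end{document}
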